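\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\dn}{\partial_{\mathbf{n}}}

\title[Two stirred balls]{A martingale proof of the invariance principle for two stirred balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two hard unit balls in a large flat torus are pushed by one Brownian particle. We give a short proof of Burdzy's theorem that their centers, rescaled and run with the local time clock, converge to independent Brownian motions. Up to a bounded harmonic correction and a collision term, the centers are martingales, and the collision term cancels by symmetry. In dimensions three and higher, no relation between the time scale and the size of the torus is needed. In dimension two, the original statement requires a mild condition on the initial distance, which we show to be necessary and sufficient. The same tools give the asymptotic independence of the balls under the stationary distribution.
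\end{abstract}

\maketitle

\section{Introduction}

A Brownian particle wanders in a flat torus that contains two hard unit balls. A ball moves only when the particle or the other ball presses against it, and then it gives way in the normal direction. The particle feels nothing. Burdzy \cite{Bur} proposed this system as a model of sand stirred with a stick. His main theorem says that, although there is only one source of randomness, the two centers behave on large scales like independent Brownian motions.

The proof in \cite{Bur}, the only one known to us, cuts the trajectory into visits to the balls and compares the successive displacements with independent random vectors. It uses excursion theory, a computation of the variance of one displacement, and estimates of hitting distributions based on the boundary Harnack principle. Balls that start close together are handled by an induction over scales and the support theorem.

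We will use none of these. If the field of a dipole, evaluated at the position of the particle relative to a ball, is subtracted from the center of that ball, the result is a martingale except at collisions. It\^o's formula, applied to the Green function of the torus and its derivatives, identifies the covariance. One more application shows that the balls are rarely close. Finally, the collision term changes sign under the reflection $x\mapsto -x$. An elementary irreducibility estimate turns this symmetry into cancellation, on arbitrarily long time scales.

The model and the limit theorems are Burdzy's. So are the geometric observation \eqref{root5} and the outline of the proof of Lemma \ref{exist}(i), but no result of \cite{Bur} is assumed. The model grew out of the ``Brownian earthworm'' of \cite{BCP}. Our techniques are classical. Martingale approximation goes back to Gordin \cite{Gor}, and periodic correctors are standard in homogenization \cite{BLP}. The link between boundary local time and the Neumann problem appears in \cite{Bro}. Section \ref{local} uses a perturbed test function in the sense of \cite{PSV}, and a summation over shells related to Widman's hole filling \cite{Wid}.

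The model is defined in Section \ref{prelim} and the results are stated in Section \ref{main}. Section \ref{tools} collects the tools, and Section \ref{single} tries them out on one ball. The main theorem is proved in Sections \ref{local}--\ref{clt}. Section \ref{stationary} treats the stationary distribution and is not needed for the main theorem.

\section{Preliminaries}\label{prelim}

Let $d\ge2$, $r>4$ and $\calT_r=\R^d/(r\Z^d)$. We identify a point $u\in\calT_r$ with its representative in $[-r/2,r/2)^d$, so $|u|$ is its distance from $0$. Let $\Omega_r=\{u\in\calT_r:|u|\ge1\}$. Let $\calS$ be the unit sphere and $s_d$ its area. For $u\in\calS$ we write $\dn f(u)=\nabla f(u)\,u$, where $\nabla f$ is the Jacobian matrix if $f$ is vector valued.

A \emph{state} is a triple $(b,x,y)\in\calT_r^3$ such that $|b-x|\ge1$, $|b-y|\ge1$, $|x-y|\ge2$, and $b$ does not lie on both spheres $x+\calS$ and $y+\calS$. Our process is $\Xi=(B,X,Y)$, where $B$ is Brownian motion and $X,Y$ are the centers of the balls. Its law when started from $\xi$ is $\P^\xi$. Put
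\[
U=B-X,\qquad V=B-Y,\qquad D=X-Y=V-U,\qquad \theta=D/|D|.
\]

The process is constructed as follows. Suppose that $B$ first meets the ball centered at $X$. Let $U$ be the path $B-X_0$ normally reflected outside the unit ball, with local time $L^X$. This defines $X$. Let $D$ be the path $X-Y_0$ normally reflected outside the ball of radius $2$, with local time $K^Y$. This defines $Y$. Both Skorokhod problems have unique continuous solutions \cite{LS}. When $B$ meets the second ball, the roles of the balls are exchanged, and so on. Let $\zeta$ be the first time when the exchanges accumulate or $B$ lies on both spheres. Before $\zeta$,
\begin{equation}\label{sde}
dX=-U\,dL^X+\theta\,dK^X,\qquad dY=-V\,dL^Y-\theta\,dK^Y .
\end{equation}
Here $L^X$ increases only when $|U|=1$, $L^Y$ only when $|V|=1$, and $K^X,K^Y$ only when $|D|=2$. Let $L=L^X+L^Y$ and $K=K^X+K^Y$.

Since $|D|$ is continuous and of bounded variation, $\bone_{\{|D|=2\}}d|D|=0$. This gives $dK^Y=\bone_{\{|D|=2\}}\,\theta\cdot U\,dL^X$ and $dK^X=-\bone_{\{|D|=2\}}\,\theta\cdot V\,dL^Y$. Hence
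\begin{equation}\label{lip}
dK\le\bone_{\{|D|=2\}}\,dL,\qquad |dX|\le dL,\qquad |dY|\le dL .
\end{equation}
Moreover, $dK^Y$-almost everywhere we have $|U|=1$ and $\theta\cdot U\ge0$, so the vector $U+2\theta\in\R^d$, which represents $V$, has length in $[\sqrt5,3]$. Thus
\begin{equation}\label{root5}
|U|=1\quad\text{and}\quad |V|\ge\min(\sqrt5,\,r-3),\qquad dK^Y\text{-a.e.},
\end{equation}
and symmetrically for $K^X$. For smooth $f$ on $\Omega_r$, It\^o's formula reads
\begin{equation}\label{ito}
\begin{aligned}
df(U)&=\nabla f(U)\,dB+\tfrac12\Delta f(U)\,dt+\dn f(U)\,dL^X-\nabla f(U)\,\theta\,dK^X,\\
df(V)&=\nabla f(V)\,dB+\tfrac12\Delta f(V)\,dt+\dn f(V)\,dL^Y+\nabla f(V)\,\theta\,dK^Y.
\end{aligned}
\end{equation}
We call the bounded variation part of a semimartingale its \emph{drift}.

\begin{lemma}\label{exist}
Fix $r>4$. {\rm(i)} We have $\zeta=\infty$, a.s.

{\rm(ii)} As $\delta\to0$, $\sup_\xi\E^\xi\int_0^1\bone_{\{|U_t|\wedge|V_t|<1+\delta\}}\,dt\to0$.
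\end{lemma}

\begin{proof}
Let $\delta\le\delta_0=\min(1,r-4)/(2d)$ and $f(u)=((1+\delta-|u|)^+)^2$. Formula \eqref{ito} extends to $f$ by approximation, and the $dK^X$ term vanishes by \eqref{root5}. We have $\dn f=-2\delta$, and $\frac12\Delta f\in[\frac12,1]$ for $1\le|u|<1+\delta$. Therefore
\[
2\delta\,\E L^X_{t\wedge\zeta}\le\delta^2+t,\qquad
\tfrac12\,\E\int_0^{t\wedge\zeta}\bone_{\{|U_s|<1+\delta\}}ds\le\delta^2+2\delta\,\E L^X_{t\wedge\zeta},
\]
and likewise for $Y$. The first inequality with $\delta=\delta_0$ bounds $\E L_{t\wedge\zeta}$. The second then gives (ii), once (i) is known.

On $\{\zeta<\infty\}$ we have $L_\zeta<\infty$, so $X$ and $Y$ have limits at $\zeta$. At that time $|U|=|V|=1$, which forces $|D|=2$ and $V=-U=\theta$. Shortly before $\zeta$, therefore,
\[
d|D|=-\theta\cdot U\,dL^X+\theta\cdot V\,dL^Y+dK\ge dL/2 .
\]
As $|D|\ge2=|D_\zeta|$, the process $L$ is constant on $[q,\zeta]$ for some rational $q<\zeta$. So after time $q$, $B$ hits the point at which the balls touch at time $q$. This has probability $0$ because points are polar.
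\end{proof}

Thus $\Xi$ is a continuous strong Markov process defined for all times. Its construction commutes with translations and with the reflection $\xi\mapsto-\xi$.

\section{Main results}\label{main}

Let $\sigma_t=\inf\{s:L_s>t\}$. The left continuous inverse used in \cite{Bur} gives the same positions of the balls, by \eqref{lip}. The three theorems below correspond to Theorems 3.1--3.3 of \cite{Bur}. The second is the main one.

\begin{theorem}\label{one}
Consider a single ball in $\R^2$, so that $dX=-U\,dL^X$ and $L=L^X$, and let $X_0=0$. Then $\{n^{-1/2}X_{\sigma_{nt}},\,t\ge0\}$ converges weakly to standard planar Brownian motion as $n\to\infty$.
\end{theorem}

Let $W$ be a continuous lift of $(X,Y)$ to $\R^{2d}$ and let $C_d=\sqrt{d(d-1)}$.

\begin{theorem}\label{two}
Let $n\to\infty$ and $r\to\infty$ in any manner, with arbitrary initial states. If $d\ge3$ then
\[
\{C_d\,n^{-1/2}(W_{\sigma_{nt}}-W_0),\ t\ge0\}
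\]
converges weakly to standard $2d$-dimensional Brownian motion. If $d=2$, the same is true if and only if
\begin{equation}\label{cond}
\log|X_0-Y_0|=o(n).
\end{equation}
\end{theorem}

Condition \eqref{cond} holds whenever $\log r=o(n)$. It does not appear in \cite{Bur}, but it cannot be dropped: planar Brownian motion collects local time of order $\log|X_0-Y_0|$ on one ball before it finds the other. (For the same reason, the planar case of \cite[Lemma 7.1]{Bur} is not uniform in the distance between the balls.) Theorem \ref{two} thus covers every case in which the original statement holds.

\begin{theorem}\label{three}
{\rm(i)} For all $d\ge2$ and $r>4$, the process $\Xi$ has exactly one stationary distribution $\pi_r$.

{\rm(ii)} As $r\to\infty$, the law of $(X_0,Y_0)/r$ under $\pi_r$ converges weakly to the uniform distribution on $\calT_1\times\calT_1$.
\end{theorem}

Limits will be taken along an arbitrary sequence of real numbers $n,r\to\infty$ and of initial states. They are therefore uniform in the initial state. Unless stated otherwise, the constants $c,C\in(0,\infty)$ do not depend on $n$, on large $r$, or on the initial state. For two processes we write
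\[
\alpha\approx\beta\qquad\text{if}\qquad \E|\alpha_{\sigma_{nt}}-\beta_{\sigma_{nt}}|=o(n)\ \text{ for every fixed }t\ge0 .
\]

\section{Correctors and martingales}\label{tools}

\subsection{The Green function}
Let $\Gamma(u)=\log|u|$ if $d=2$ and $\Gamma(u)=-|u|^{2-d}/(d-2)$ if $d\ge3$. Then $\nabla\Gamma=u/|u|^d$, and on $\calS$,
\begin{equation}\label{normal}
\dn\Gamma=1,\qquad \dn\partial_i\Gamma=-(d-1)u_i,\qquad \dn\partial_i\partial_j\Gamma=d^2\,(u_iu_j-\delta_{ij}/d).
\end{equation}
Let $G_1$ be an even solution of $\Delta G_1=s_d(\delta_0-1)$ on $\calT_1$, where $\delta_0$ is the point mass at $0$. The function $g_0=G_1-\Gamma$ has constant Laplacian near $[-1/2,1/2]^d$, so it is smooth there. Put
\[
G(u)=\Gamma(u)+r^{2-d}g_0(u/r).
\]
Up to an additive constant this is $r^{2-d}G_1(u/r)$. So $G$ is even and smooth on $\Omega_r$, with $\Delta G=-s_dr^{-d}$. The difference $G-\Gamma$ is bounded, and each of its derivatives of positive order tends to $0$ uniformly as $r\to\infty$. By \eqref{ito}, the drift of $G(U)+G(V)$ is
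\begin{equation}\label{clock}
-s_dr^{-d}\,dt+(1+o(1))\,dL+O(1)\,dK .
\end{equation}
Optional stopping shows that $\sup_\xi\E^\xi\sigma_t<\infty$ for all $r$ and $t$. In particular, $L_\infty=\infty$ and $L_{\sigma_t}=t$.

\subsection{The corrector}
Let $h_\infty=\nabla\Gamma/(d-1)$. In the Euclidean and operator norms,
\begin{equation}\label{dipole}
|h_\infty(u)|=|u|^{1-d}/(d-1),\qquad |\nabla h_\infty(u)|=|u|^{-d}.
\end{equation}

\begin{lemma}\label{corrector}
There is an odd harmonic function $h:\Omega_r\to\R^d$, smooth up to the boundary, such that $\dn h(u)=-u$ on $\calS$ and
$\sup_{\Omega_r}(|h-h_\infty|+|\nabla h-\nabla h_\infty|)\to0$ as $r\to\infty$.
\end{lemma}

\begin{proof}
We use two standard facts about the Neumann problem (see \cite[Ch.~5, \S7]{Tay}). First, every smooth function on $\calS$ with mean zero equals $\dn w$ for some smooth harmonic $w$ on $\Omega_r$. Second, by local boundary regularity and Sobolev embedding, there are $k$ and $C$, depending only on $d$, such that in the shell $O=\{1<|u|<2\}$,
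\begin{equation}\label{reg}
\sup_{\calS}(|w|+|\nabla w|)\le C\big(\|w\|_{H^1(O)}+\|\dn w\|_{C^k(\calS)}\big).
\end{equation}

The function $g=-u-\dn\nabla G/(d-1)$ is odd and tends to $0$ in $C^k(\calS)$, by \eqref{normal}. Take a harmonic $w$ with $\dn w=g$ and replace it with its odd part. Then $w$ has mean zero on $O$. Green's identity and the trace and Poincar\'e inequalities on $O$ give
\[
\int_{\Omega_r}|\nabla w|^2=-\int_{\calS}w\cdot g\le C\|g\|_\infty\|\nabla w\|_{L^2(O)} .
\]
So $w\to0$ in $H^1(O)$. By \eqref{reg}, $w$ and $\nabla w$ tend to $0$ uniformly on $\calS$, and hence on $\Omega_r$ by the maximum principle. Take $h=\nabla G/(d-1)+w$.
\end{proof}

Let $H=(h(U),h(V))$. Define the \emph{collision term} $A=(A^X,A^Y)$ by $A_0=0$ and
\[
dA^X=(I+\nabla h(U))\,\theta\,dK^X,\qquad dA^Y=-(I+\nabla h(V))\,\theta\,dK^Y .
\]
Then $|H|\le C$ and $|dA|\le C\,dK$. When we subtract \eqref{ito} with $f=h$ from \eqref{sde}, the terms with $dL^X$ and $dL^Y$ cancel. This gives the identity on which the paper rests:
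\begin{equation}\label{key}
W-A-H\quad\text{is a continuous local martingale.}
\end{equation}

\subsection{Two martingale lemmas}

\begin{lemma}\label{small}
Let $Z$ be a real continuous semimartingale with drift $a\,dL$, where $|a|\le C$. If $|Z|\le m$ on $[0,\sigma_{nt}]$ for a deterministic $m$, then $\E\langle Z\rangle_{\sigma_{nt}}\le m^2+2Cmnt$. If we can take $m=o(n)$ for every $t$, then $\int a\,dL\approx0$.
\end{lemma}

\begin{proof}
The drift of $Z^2$ is $2Za\,dL+d\langle Z\rangle$, which gives the first claim. Consequently,
$\E|\int_0^{\sigma_{nt}}a\,dL|\le2m+(m^2+2Cmnt)^{1/2}$.
\end{proof}

We need the following martingale central limit theorem \cite[Thm.~7.1.4]{EK}. Let $M^n$ be c\`adl\`ag local martingales in $\R^k$ starting from $0$. Let $\Sigma^n$ be c\`adl\`ag symmetric matrix valued processes with nonnegative definite increments, such that $M^n(M^n)^\top-\Sigma^n$ are local martingales. Suppose that $\Sigma^n_t\to v^2tI$ in probability for each $t$. Suppose also that on each bounded interval the largest jump of $M^n$ tends to $0$ in $L^2$, and that of $\Sigma^n$ in $L^1$. Then $M^n$ converges weakly to $v$ times standard Brownian motion.

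\begin{lemma}\label{fclt}
Let $F=\int a\,dL$ be $\R^k$-valued, with $|a|\le C$. Let $H$ be a continuous process such that $|H|\le C$ and $F-H$ is a local martingale. Suppose that
\begin{equation}\label{cov}
-\int(H\,dF^\top+dF\,H^\top)\approx v^2L\,I .
\end{equation}
Then $\{n^{-1/2}F_{\sigma_{nt}},\,t\ge0\}$ converges weakly to $v$ times standard Brownian motion.
\end{lemma}

\begin{proof}
Let $M=F-H$. Lemma \ref{small}, applied to $H_j$, gives $\E\langle M_j\rangle_{\sigma_{nt}}=O(n)$. So $\int H_i\,dM_j\approx0$. Since $H$ is bounded and
\[
d(HH^\top)=H\,d(F-M)^\top+d(F-M)\,H^\top+d\langle M\rangle ,
\]
assumption \eqref{cov} yields $\langle M\rangle\approx v^2L\,I$.

Put $M^n_t=n^{-1/2}(M_{\sigma_{nt}}-M_{\sigma_0})$ and $\Sigma^n_t=n^{-1}(\langle M\rangle_{\sigma_{nt}}-\langle M\rangle_{\sigma_0})$. The martingale conditions hold because $M$ is bounded on $[0,\sigma_{nt}]$. The process $M^n$ is within $Cn^{-1/2}$ of the continuous process $n^{-1/2}F_{\sigma_{nt}}$, so its jumps are uniformly small. The jumps of $\Sigma^n$ are bounded by those of its trace. The trace is nondecreasing and converges in $L^1$, at each time, to a linear function. Comparing with its increments over a fine grid, we see that its largest jump tends to $0$ in $L^1$. The quoted theorem completes the proof.
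\end{proof}

\section{Motion of a single ball}\label{single}

\begin{proof}[Proof of Theorem \ref{one}]
We have $L_\infty=\infty$ by recurrence. Let $H=U/|U|^2$. By It\^o's formula and \eqref{normal}, $X-H$ is a local martingale. For $F=X$, the left side of \eqref{cov} is $2\int UU^\top dL$. The functions $\partial_i\partial_j\Gamma$ are bounded and harmonic outside the unit disc. So Lemma \ref{small} and \eqref{normal} give $2\int UU^\top dL\approx L\,I$, and Lemma \ref{fclt} applies with $v=1$.
\end{proof}

\section{Estimates for the local time}\label{local}

Let $\ell^\rho_t=\int_0^t\bone_{\{|D|\le\rho\}}dL$ be the local time collected while the centers are within distance $\rho$.

\begin{lemma}\label{near}
{\rm(i)} Let $\tau=\inf\{t:|D_t|\ge3\}$. For large $r$, $\sup_\xi\E^\xi L_\tau^2\le C$. In particular, $\tau<\infty$, a.s.

{\rm(ii)} For every fixed $R\ge2$ we have $\ell^R\approx0$. In particular, $K\approx0$.
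\end{lemma}

\begin{proof}
Fix a smooth function $\psi$ equal to $|x|^2/2$ for $|x|\le1$ and to $0$ for $|x|\ge2$. For $2\le\rho\le r/8$, let
\[
\phi(x)=\rho^2\psi(x/\rho),\qquad J=h(U)-h(V),\qquad \Phi=\phi(D)-\nabla\phi(D)\cdot J .
\]
Then $|\Phi|\le C\rho^2$. Since $D$ has bounded variation, \eqref{key} shows that the drift of $\Phi$ is
\[
\nabla\phi(D)\cdot(dA^X-dA^Y)-J\cdot\nabla^2\phi(D)\,dD .
\]
This vanishes when $|D|>2\rho$ and is at least $-C\,dL$ when $\rho<|D|\le2\rho$. When $|D|\le\rho$, it equals
\begin{equation}\label{drift}
J\cdot U\,dL^X+\big(2\theta\cdot(I+\nabla h(V))\theta-J\cdot\theta\big)\,dK^Y
\end{equation}
plus the same expression with the balls exchanged.

Both coefficients in \eqref{drift} exceed some $c>0$ for large $r$. By Lemma \ref{corrector}, it suffices to check this with $h_\infty$ in place of $h$. For the first coefficient, $|U|=1$ and
\[
(d-1)\,J\cdot U=1-U\cdot V/|V|^d\ge1-1/\sqrt3 ,
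\]
because $|V-U|\ge2$ implies that either $U\cdot V\le0$ or $|V|\ge\sqrt3$. By \eqref{root5} and \eqref{dipole}, the second coefficient is at least $2(1-1/5)-(1+1/\sqrt5)>0$.

Optional stopping now gives, for every stopping time $\tau'\le\sigma_t$,
\begin{equation}\label{hole}
\E\,\ell^\rho_{\tau'}\le C\rho^2+C\,\E(\ell^{2\rho}_{\tau'}-\ell^\rho_{\tau'}).
\end{equation}

(i) Take $\rho=3$ and $\tau'=\tau\wedge\sigma_t$, so that the last term vanishes. Letting $t\to\infty$, we obtain $\sup_\xi\E^\xi L_\tau\le C$. By the Markov property (Kac's moment formula),
\[
\E L_\tau^2=2\,\E\int_0^\tau(L_\tau-L_s)\,dL_s=2\,\E\int_0^\tau\E^{\Xi_s}[L_\tau]\,dL_s\le2C^2 .
\]

(ii) Take $\tau'=\sigma_{nt}$ and sum \eqref{hole} over $\rho=R,2R,\dots,2^{m-1}R$. The last terms telescope, so $m\,\E\,\ell^R_{\sigma_{nt}}\le C4^mR^2+Cnt$ for large $r$. Hence $\limsup n^{-1}\E\,\ell^R_{\sigma_{nt}}\le Ct/m$ for every $m$. Finally, $K\le\ell^2$ by \eqref{lip}.
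\end{proof}

\section{Irreducibility}\label{irred}

Let $T=\inf\{t:|D_t|=2\}$. We call a bounded Borel function $f\ge0$ on the state space \emph{supermedian} if $f(\xi)\ge\E^\xi[e^{-\tau}f(\Xi_\tau)]$ for all $\xi$ and all finite stopping times $\tau\le T$. The factor $e^{-\tau}$ is included for use in Section \ref{stationary}.

\begin{lemma}\label{harnack}
Let $\calK$ be a compact connected set of pairs $(x,y)\in\calT_r^2$ with $|x-y|>2$. There are $p\in(0,1)$ and a probability measure $\mu$ on the state space such that
\[
f(b,x,y)\ge p\,\mu(f)
\]
whenever $f$ is supermedian, $(x,y)\in\calK$, and $b$ lies on one of the two spheres. If $\calK=\{(x,0):|x|=3\}$, the same $p$ works for all large $r$.
\end{lemma}

\begin{proof}
Use the metric $|x-x'|+|y-y'|$ on pairs. Let $\calK_j$ be the closed $j\delta$-neighborhood of $\calK$, where $\delta\in(0,1/10)$ is so small that $|x-y|\ge2+10\delta$ on $\calK_{10}$. Constants may depend on $\calK$ and $r$, but not on $f$. For $\calK=\{(x,0):|x|=3\}$ the whole argument takes place in a fixed bounded part of $\R^d$, which gives the last assertion.

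\emph{Step 1}. Let $\calN=\{u:1+\delta<|u|<1+2\delta\}$ and
\[
\bar f(x,y)=\int_{(x+\calN)\cup(y+\calN)}f(b,x,y)\,db .
\]
Suppose that $(x,y)\in\calK_{10}$ and $|b-x|=1+3\delta$. We can join $b$ to any point of the domain of integration by a path of bounded length that stays at distance at least $\delta$ from both balls: take a segment and make detours along the spheres of radius $1+\delta$. So the density at time $1$ of Brownian motion started at $b$ and killed on the balls is at least $c$ on that domain. The balls stand still until they are hit. Therefore
\begin{equation}\label{free}
f(b,x,y)\ge c\bar f(x,y).
\end{equation}

\emph{Step 2}. Let $(x,y)\in\calK_9$ and $1\le|u|\le1+2\delta$. Start from $(x+u,x,y)$ and let $\tau$ be the first time when $|U|=1+3\delta$ or $L^X=\delta$. Until then nothing touches the second ball, so $U$ is ordinary reflected Brownian motion outside the unit ball. The measure
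\[
\lambda_u(dz)=\E\big[e^{-\tau};\ |U_\tau|=1+3\delta,\ X_\tau-x\in dz\big]\quad\text{on }\{0<|z|\le\delta\}
\]
does not depend on $(x,y)$. By \eqref{free},
\begin{equation}\label{push}
f(x+u,x,y)\ge c\int\bar f(x+z,y)\,\lambda_u(dz).
\end{equation}
We claim that $\lambda_u\ne0$. The event $\{0<L^X_\tau<\delta\}$ has positive probability and depends only on the radial part of $U$. Given the radial part, the angular part is a time changed spherical Brownian motion. So with positive probability we also have $U\cdot u>0$ on $[0,\tau]$, and then $(X_\tau-x)\cdot u<0$. This proves the claim.

Let $\lambda=\int_\calN\lambda_u\,du$. Integrating \eqref{push} over $\calN$, and then exchanging the balls, we get on $\calK_9$
\begin{equation}\label{conv}
\bar f(x,y)\ge c\int\bar f(x+z,y)\,\lambda(dz),\qquad \bar f(x,y)\ge c\int\bar f(x,y+z)\,\lambda(dz).
\end{equation}
The measure $\lambda$ is nonzero and invariant under orthogonal maps, so it is a mixture of uniform measures on spheres. For $d\ge2$, the sum of two independent vectors, each uniform on a sphere about $0$, has a density, because it is rotation invariant and its length has a density. So $\lambda*\lambda$ has an even density $g$. The density of $\lambda^{*4}$ is at least $(g\wedge1)*(g\wedge1)$, which is continuous and positive at $0$. Applying each inequality in \eqref{conv} four times, we find $\eta\in(0,\delta)$ such that
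\begin{equation}\label{ball}
\bar f(w)\ge c\int_{|w'-w|<3\eta}\bar f(w')\,dw',\qquad w\in\calK_2 .
\end{equation}

\emph{Step 3}. Let $\Lambda(w)=\int_{|w'-w|<\eta}\bar f(w')\,dw'$. By \eqref{ball}, $\Lambda(w_1)\ge c\Lambda(w_2)$ for $w_1,w_2\in\calK_1$ with $|w_1-w_2|<\eta$. Fix $w_*\in\calK$. As $\calK_1$ is compact and connected, a bounded number of such steps gives $\bar f(w)\ge c\Lambda(w)\ge c'\Lambda(w_*)$ for all $w\in\calK_1$. Insert this in \eqref{push} with $|u|=1$, and note that the mass of $\lambda_u$ is the same for all such $u$. We obtain $f(x+u,x,y)\ge c\Lambda(w_*)$ for $(x,y)\in\calK$, and likewise for the other sphere. Finally, $\Lambda(w_*)$ is the integral of $f$ against a fixed finite nonzero measure, which we normalize to get $\mu$.
\end{proof}

\section{Invariance principle}\label{clt}

Lemma \ref{near} shows that the total variation of $A$ is $o(n)$. Symmetry gains a square root.

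\begin{lemma}\label{collide}
For every $t$, $\ \E\sup_{s\le\sigma_{nt}}|A_s|^2=o(n)$.
\end{lemma}

\begin{proof}
Let $\tau_0=0$. After $\tau_{k-1}$, wait until $|D|=2$, and let $\tau_k\le\infty$ be the next time when $|D|=3$. Let $v_k$ be the total variation of $A$ on $[\tau_{k-1},\tau_k)$. Since $A$ is constant until the balls touch, Lemma \ref{near}(i) gives
\begin{equation}\label{var}
\E(v_k^2\mid\calF_{\tau_{k-1}})\le C .
\end{equation}
Let $\calE$ be the set of states $(b,x,y)$ with $|x-y|=3$ and $b$ on one of the spheres. The process $D$ moves only when $B$ is on a sphere, so $\Xi_{\tau_1}\in\calE$ if $\tau_1<\infty$. Put $Qg(\xi)=\E^\xi[g(\Xi_{\tau_1});\,\tau_1<\infty]$.

\emph{Step 1}. Call a function $g$ on the state space \emph{odd} if it is translation invariant and $g(-\xi)=-g(\xi)$. The operator $Q$ preserves this class. Suppose that $g$ is odd and $|g|\le1$ on $\calE$. The functions $1\pm Qg$ are nonnegative, and they are supermedian by the strong Markov property. Apply Lemma \ref{harnack} with $\calK=\{(x,0):|x|=3\}$. For $\xi=(b,x,0)\in\calE$,
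\[
1-Qg(\xi)\ge p\,(1-\mu(Qg)),\qquad 1-Qg(\xi)=1+Qg(-\xi)\ge p\,(1+\mu(Qg)).
\]
Adding these, we get $Qg(\xi)\le1-p$. Since $Qg$ is odd, $|Qg|\le1-p$ on $\calE$. By iteration, $\sup|Q^jg|\le(1-p)^{j-1}\sup|g|$ for all bounded odd $g$ and all $j\ge1$.

\emph{Step 2}. Let $g(\xi)=\E^\xi A_{\tau_1}$. It is bounded by \eqref{var}. Its coordinates are odd, because $\nabla h$ is even and the reflection changes the sign of $\theta$. By Step 1, $q=\sum_{j\ge0}Q^jg$ satisfies $|q|\le C$ and $q=g+Qq$. Hence
\[
N_k=A_{\tau_k}+q(\Xi_{\tau_k})\bone_{\{\tau_k<\infty\}}
\]
is a martingale. By \eqref{var}, its increments have bounded conditional second moments.

Let $k_*=\min\{k:\tau_k>\sigma_{nt}\}$, so that $\{k_*\ge k\}\in\calF_{\tau_{k-1}}$. In each completed cycle $|D|$ passes from $2$ to $3$, which adds at least $1/2$ to $\ell^3$, by \eqref{lip}. Thus $k_*\le1+2\ell^3_{\sigma_{nt}}$. We have
\[
\sup_{s\le\sigma_{nt}}|A_s|\le\max_{k\le k_*}|N_k-N_0|+2\sup|q|+\Big(\sum_{k\le k_*}v_k^2\Big)^{1/2}.
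\]
By Doob's inequality and \eqref{var}, the second moment of the right side is at most $C\,\E k_*$. This is $o(n)$ by Lemma \ref{near}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
\emph{Step 1}. Assume that $d\ge3$, or that $d=2$ and \eqref{cond} holds. We apply Lemma \ref{small} twice, using \eqref{ito}, \eqref{normal} and $K\approx0$.

First let $Z=G(U)-G(V)$. The $dt$ terms cancel, and the drift is
\[
dL^X-dL^Y+o(1)\,dL+O(1)\,dK .
\]
If $d\ge3$ then $|Z|\le C$. If $d=2$ then, on $[0,\sigma_{nt}]$,
\[
|Z|\le C+\log(1+|D|)\le C+\log(1+|D_0|+2nt)=o(n).
\]
So $L^X\approx L^Y\approx L/2$.

Next let $Z=\partial_i\partial_jG(U)$. The function $\partial_i\partial_jG$ is bounded and harmonic, and the drift is $d^2\,(U_iU_j-\delta_{ij}/d)\,dL^X+o(1)\,dL+O(1)\,dK$. The same applies to $V$. Therefore
\begin{equation}\label{iso}
\int UU^\top dL^X\approx\frac{L}{2d}\,I\approx\int VV^\top dL^Y .
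\end{equation}

\emph{Step 2}. Let $F=W-W_0-A$. Then $|dF|\le C\,dL$, and $F-H$ is a local martingale by \eqref{key}. Fix $R>2$. When $|D|>R$, we have $dF=-(U\,dL^X,V\,dL^Y)$. If in addition $|U|=1$, then $|V|>R-1$, so Lemma \ref{corrector} and \eqref{dipole} give
\[
H=(U/(d-1),\,0)+O(1/R)+o(1).
\]
A symmetric formula holds if $|V|=1$. The times when $|D|\le R$ are negligible, by Lemma \ref{near}(ii). Since $R$ is arbitrary, \eqref{iso} yields
\[
-\int(H\,dF^\top+dF\,H^\top)\approx\frac2{d-1}
\begin{pmatrix}\int UU^\top dL^X&0\\0&\int VV^\top dL^Y\end{pmatrix}
\approx\frac{L}{d(d-1)}\,I .
\]
By Lemma \ref{fclt}, $C_d\,n^{-1/2}F_{\sigma_{nt}}$ converges weakly to standard Brownian motion. By Lemma \ref{collide}, we may replace $F$ with $W-W_0$.

\emph{Step 3}. It remains to show that \eqref{cond} is necessary for $d=2$. Suppose that $\log|D_0|\ge4tn$ along a subsequence, for some $t>0$. Restart the process when $B$ first meets a ball, say the one centered at $X$. Let $\tau$ be the minimum of $\sigma_{nt}$ and the first time when $|U|=|D_0|/2$. Up to $\tau$, $X$ moves by at most $nt$, so for large $n$ nothing touches the second ball. Hence $\log|U|-L^X$ is a bounded martingale on $[0,\tau]$, and
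\[
\P(|U_\tau|=|D_0|/2)\le\frac{nt}{\log(|D_0|/2)}\le\frac12 .
\]
So with probability at least $1/2$, one of the balls has not moved by time $\sigma_{nt}$. This rules out a nondegenerate Gaussian limit.
\end{proof}

\section{Stationary measure}\label{stationary}

\begin{proof}[Proof of Theorem \ref{three} {\rm(i)}]
In this proof $r>4$ is fixed and constants may depend on it. Let $\kappa=\min(1,r-4)/100$ and $\eps=\kappa/4$. Let $\tau$ be the first time when $|D|\ge2+\eps$ and $B$ is on a sphere.

\emph{Step 1}. We show that $\inf_\xi\P^\xi(\tau\le3)>0$. By Lemma \ref{exist}(ii), there is $\delta>0$ such that, with probability at least $1/2$, $B$ is at distance at least $\delta$ from both balls at some time in $[0,1]$. Restart the process at the first such time. If $|D|\ge2+\eps$, it suffices that $B$ hit a ball within one unit of time, and this has probability at least $c$.

Otherwise, choose a unit vector $u$ with $u\cdot\theta=-1/2$. Then $|u+D|^2\in[3,3.01]$. The union of the balls has diameter at most $4+\eps<r$, so its complement is connected. Hence, with positive probability, $B$ reaches the open $\kappa$-neighborhood of $X+(1+2\kappa)u$ in one unit of time without touching the balls. This probability is lower semicontinuous in the configuration, so it is at least $c$ by compactness.

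From there, with probability at least $c$, reflected Brownian motion $U$ collects local time $\kappa$ within one unit of time while staying within $1/10$ of $u$. To see this, consider the radial and angular parts as in Lemma \ref{harnack}. On this event $X$ moves by at most $\kappa$, so that $1<|U+D|<2$, $|D|<r/2$ and $\theta\cdot U<-1/4$ throughout. The second ball is then not pushed at all, and $d|D|\ge dL^X/4$. Thus $|D|$ reaches $2+\eps$, at a time when $B$ is on a sphere.

\emph{Step 2}. Let $P_t$ be the semigroup of $\Xi$ and $\calR=\int_0^\infty e^{-t}P_t\,dt$. For bounded $g\ge0$, the function $\calR g$ satisfies the supermedian inequality for all finite stopping times. Apply Step 1, and Lemma \ref{harnack} with the connected set $\calK=\{|x-y|\ge2+\eps\}$. For every $\xi$,
\[
\calR g(\xi)\ge e^{-3}\,\E^\xi[\calR g(\Xi_\tau);\,\tau\le3]\ge c\,\mu(\calR g).
\]
This is Doeblin's condition. It makes $\calR$ a strict contraction of probability measures in total variation, so $\calR$ has a unique invariant probability $\pi_r$. Since $P_t$ commutes with $\calR$, the measure $\pi_rP_t$ is also $\calR$-invariant, and so equals $\pi_r$. Conversely, every stationary distribution is $\calR$-invariant.
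\end{proof}

\begin{proof}[Proof of Theorem \ref{three} {\rm(ii)}]
Fix $k\in\Z^{2d}$ and $a>0$. Let $\varphi_t=\exp(2\pi i\,k\cdot W_t/r)$ and $n=ar^2$. We have $|d\varphi|\le Cr^{-1}dL$ and $|G(U)+G(V)|\le C\log r$. Apply the product rule to $\varphi\,(G(U)+G(V))$, and use \eqref{clock} and $K\approx0$. Uniformly in $\xi$,
\[
s_dr^{-d}\,\E^\xi\int_0^{\sigma_n}\varphi_t\,dt=\E^\xi\int_0^{\sigma_n}\varphi\,dL+o(r^2)
=r^2\int_0^a\E^\xi\varphi_{\sigma_{r^2u}}\,du+o(r^2).
\]
For $k=0$ this says that $s_dr^{-d}\,\E^\xi\sigma_n=ar^2+o(r^2)$. Now let $k\ne0$. Theorem \ref{two} applies on the scale $r^2$, because $|D_0|\le r$ when $d=2$. It shows that $|\E^\xi\varphi_{\sigma_{r^2u}}|\to\exp(-2\pi^2|k|^2u/C_d^2)$. Hence there is $C$, independent of $a$, such that for all large $r$ and all $\xi$,
\begin{equation}\label{block}
\Big|\E^\xi\int_0^{\sigma_n}\varphi_t\,dt\Big|\le\frac Ca\,\E^\xi\sigma_n .
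\end{equation}

Start from $\pi_r$ and let $\tau$ be the first of the times $\sigma_n,\sigma_{2n},\dots$ that exceeds $t$. By the Markov property at $t$, we have $\E(\tau-t)\le\sup_\xi\E^\xi\sigma_n<\infty$. Summing \eqref{block} over the blocks that make up $[0,\tau]$ gives $|\E\int_0^\tau\varphi_s\,ds|\le(C/a)\,\E\tau$. By stationarity,
\[
t\,|\E\varphi_0|\le(C/a)\,\E\tau+\E(\tau-t).
\]
Divide by $t$ and let $t\to\infty$ to get $|\E\varphi_0|\le C/a$ for large $r$. Since $a$ is arbitrary, every nontrivial Fourier coefficient of the law of $(X_0,Y_0)/r$ tends to $0$.
\end{proof}

\end{document}
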